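\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\F}{\mathbb F}
\begin{document}

\title{A Short Proof of the Formula for the Probability of Mutual Left Coprimeness of Polynomial Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Lieb's asymptotic formula for the probability that $N$ nonsingular polynomial matrices over a finite field are mutually left coprime. It consists in counting minimal linear dependences between their left kernels. The error bound is explicit and does not depend on the degrees of the determinants. The formula for the reachability of a parallel connection of linear systems follows as well.
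\end{abstract}

\section{Introduction}

Mutual left coprimeness is the condition on the denominator matrices of reachable linear systems that decides whether their parallel connection is again reachable \cite{FH}. Over a finite field with $1/t$ elements, it is natural to ask how often this condition holds. Two monic polynomials of given positive degrees are coprime with probability $1-t$; see \cite{GGR} for a proof and for the history of this fact. The case of $N$ polynomials was treated by Helmke, Jordan and Lieb \cite{HJL2}.

For $N$ matrices of size $m\times m$, Lieb \cite[Theorem 4.8]{L1} obtained the probability $1-\sum_{y=2}^{m+1}\binom Ny t^m+O(t^{m+1})$; see also her thesis \cite{L3}, and \cite{L2} for the analogous result on natural density. Her proof uses row elimination and an induction with several cases to reduce the problem to Hermite forms of one special shape. Inclusion-exclusion then gives a recursion in $N$, which is finally solved. We do not know of another proof.

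Here we prove the theorem without elimination, induction or recursion, and without using any result of \cite{L1}. A failure of mutual left coprimeness is witnessed by a minimal linear dependence among left kernel vectors of $y$ of the matrices at one point, where $2\le y\le m+1$. At the points of the ground field there are about $\binom Ny t^{-m(y-1)}$ possible witnesses of size $y$, and each occurs with probability about $t^{my}$. This accounts for the formula term by term. The same estimate for random submodules that gives this probability also controls extension fields and the overlaps between witnesses.

The ingredients have precedents. Our rank criterion is a symmetric version of \cite[Proposition 10.3]{FH}, and kernel vectors of minimal non-coprime families appear in \cite[Lemma 4.5]{L1}. The term circuit is borrowed from matroid theory. Counting submodules by Hermite forms is classical; see \cite{Z} for the integers and \cite{HJL1} for polynomials. Lemma \ref{contain} is the matrix version of counting multiples by dividing out a fixed factor, as is done for scalars in \cite{GGR}, \cite{HJL2}. What we add is the observation that this lemma, applied to circuits, reduces the whole theorem to union bounds.

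Section 2 contains the criterion and two counting lemmas. The main result, Theorem \ref{main}, is proved in Section 3 and applied to parallel connections in Section 4.

\section{Preliminaries}

\subsection{Polynomial Matrices and Circuits}

Let $\F$ be a field with algebraic closure $\overline{\F}$, put $R:=\F[z]$, and fix $m\ge1$ and $N\ge2$. Codimensions of submodules of $R^m$ are taken over $\F$.

\begin{definition}\ \\
A matrix $D\in R^{m\times m}$ is in \textbf{Hermite form} if it is lower triangular and each diagonal entry is monic and of larger degree than the other entries of its row. Nonsingular matrices $D_1,\dots,D_N\in R^{m\times m}$ are \textbf{mutually left coprime} if each of them is left coprime with a least common right multiple of the others.
\end{definition}

By the existence and uniqueness of the Hermite form \cite[Chapter 2]{FH}, the map $D\mapsto DR^m$ is a bijection from the Hermite forms with $\deg\det D=n$ to the submodules of $R^m$ of codimension $n$. Write $L_i:=D_iR^m$. Greatest common left divisors correspond to sums of these modules, and least common right multiples to intersections. So mutual left coprimeness means
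\begin{equation}\label{comax}
L_i+\bigcap_{j\ne i}L_j=R^m\qquad\text{for } i=1,\dots,N.
\end{equation}

\begin{definition}\ \\
A \textbf{circuit of size $y\ge2$ at} $a\in\overline{\F}$ is a tuple $\xi=(\xi_1,\dots,\xi_N)$ of rows in $\F(a)^{1\times m}$, exactly $y$ of them nonzero, such that $\sum_i\xi_i=0$ and such that, up to a scalar, this is the only linear relation between the nonzero $\xi_i$. Circuits at $a$ that are proportional over $\F(a)$ are identified. The circuit \textbf{annihilates} $(D_1,\dots,D_N)$ if $\xi_iD_i(a)=0$ for all $i$.
\end{definition}

The rows of a circuit span a space of dimension $y-1$, so $y\le m+1$.

\begin{lemma}\label{crit}\ \\
Nonsingular matrices $D_1,\dots,D_N$ are mutually left coprime if and only if no circuit at any $a\in\overline{\F}$ annihilates them.
\end{lemma}

\begin{proof}
The $i$-th condition in \eqref{comax} says that the image of the natural map
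\begin{equation}\label{diag}
R^m\longrightarrow R^m/L_1\oplus\dots\oplus R^m/L_N
\end{equation}
contains the $i$-th summand. Hence \eqref{comax} holds if and only if \eqref{diag} is onto, that is, if and only if
$$G:=\begin{bmatrix}I_m&D_1&&0\\ \vdots&&\ddots&\\ I_m&0&&D_N\end{bmatrix}$$
maps $R^{m(N+1)}$ onto $R^{mN}$. By the Smith normal form, this means that $G(a)$ has full row rank for every $a\in\overline{\F}$. The left kernel of $G(a)$ over $\F(a)$ consists of the tuples $\xi$ with $\sum_i\xi_i=0$ and $\xi_iD_i(a)=0$ for all $i$. It remains to see that this kernel contains a circuit if it is nonzero.

Take a nonzero element $\xi$ with as few nonzero rows as possible. There are at least two, since their sum is zero; let $\xi_k$ be one of them. If $\sum_ic_i\xi_i=0$, then $((c_i-c_k)\xi_i)_i$ lies in the kernel and has fewer nonzero rows, so it vanishes. Thus $c_i=c_k$ whenever $\xi_i\ne0$, and $\xi$ is a circuit.
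\end{proof}

\subsection{Counting Circuits and Submodules}

From now on, $\F$ is finite and $t:=1/|\F|\le 1/2$. We will use that
\begin{equation}\label{prod}
\prod_{j\ge1}(1-t^j)\ \ge\ 1-\sum_{j\ge1}t^j\ \ge\ 1-2t.
\end{equation}

\begin{lemma}\label{count}\ \\
Let $a\in\overline{\F}$, $s:=1/|\F(a)|$ and $2\le y\le m+1$. The number of circuits of size $y$ at $a$ is
$$\binom Ny\,\frac{s^{1-m(y-1)}}{1-s}\,\prod_{j=0}^{y-2}(1-s^{m-j}).$$
\end{lemma}

\begin{proof}
Choose the positions of the nonzero rows. The first $y-1$ of them are arbitrary linearly independent rows, which gives $\prod_{j=0}^{y-2}(s^{-m}-s^{-j})$ choices, and the last is minus their sum. Finally, divide by the number $s^{-1}-1$ of nonzero scalars.
\end{proof}

The next lemma is all that we need to know about random Hermite forms.

\begin{lemma}\label{contain}\ \\
Let $M\subseteq R^m$ be a fixed submodule of codimension $d$, and let $L\subseteq R^m$ be a uniformly random submodule of codimension $n$. Then
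$$\Pr(L\subseteq M)\le t^{md},\qquad\text{and}\qquad \Pr(L\subseteq M)\ge(1-2t)\,t^{md}\quad\text{if } d\le n.$$
\end{lemma}

\begin{proof}
The probability is zero if $d>n$, so let $d\le n$. Denote by $H_n$ the number of submodules of codimension $n$. Since $M\cong R^m$, exactly $H_{n-d}$ of them lie in $M$. With $h_n:=t^{mn}H_n$, we get
$$\Pr(L\subseteq M)=\frac{H_{n-d}}{H_n}=t^{md}\,\frac{h_{n-d}}{h_n}.$$
If the $j$-th diagonal entry of a Hermite form has degree $\kappa_j$, there are $t^{-j\kappa_j}$ choices for its $j$-th row. Summing over $\kappa_1+\dots+\kappa_m=n$ gives
$$h_n=\sum_{\kappa_1+\dots+\kappa_{m-1}\le n}\ \prod_{j=1}^{m-1}t^{(m-j)\kappa_j}.$$
Therefore $1\le h_{n-d}\le h_n\le\prod_{j=1}^{m-1}(1-t^j)^{-1}$, and \eqref{prod} yields the claim.
\end{proof}

\section{Probability of Mutual Left Coprimeness}

Fix positive integers $n_1,\dots,n_N$. As in \cite{L1}, choose $D_1,\dots,D_N$ independently, with $D_i$ uniform among the Hermite forms with $\deg\det D_i=n_i$, and let $P_m(N)$ be the probability that they are mutually left coprime. Put
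$$C:=\sum_{y=2}^{m+1}\binom Ny.$$
We bound $1-P_m(N)$ first from above and then from below.

For $a\in\overline{\F}$ and $\eta\in\F(a)^{1\times m}$, consider the submodule
$$M(a,\eta):=\{v\in R^m\mid \eta\,v(a)=0\}.$$
If $\eta\neq0$, it has codimension $[\F(a):\F]$, because $v\mapsto\eta\,v(a)$ maps $R^m$ onto $\F(a)$. The equation $\eta D_i(a)=0$ says that $L_i\subseteq M(a,\eta)$. Hence the event $E(a,\xi)$ that a given circuit $\xi$ at $a$ annihilates $(D_1,\dots,D_N)$ satisfies
\begin{equation}\label{E}
\Pr(E(a,\xi))=\prod_{i:\ \xi_i\ne0}\Pr\bigl(L_i\subseteq M(a,\xi_i)\bigr).
\end{equation}

\begin{lemma}\label{upper}\ \\
One has $1-P_m(N)\le Ct^m/(1-t)^2$.
\end{lemma}

\begin{proof}
Let $a$ have degree $g$ over $\F$, and put $s:=t^g$. By \eqref{E} and Lemma \ref{contain}, a circuit of size $y$ at $a$ annihilates with probability at most $s^{my}$. By Lemma \ref{count}, the sum of these probabilities over all circuits at $a$ is at most $Cs^{m+1}/(1-s)$. There are at most $1/s$ elements of degree $g$, so Lemma \ref{crit} gives
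\[1-P_m(N)\le C\sum_{g\ge1}\frac{t^{mg}}{1-t^g}\le\frac{Ct^m}{(1-t)^2}.\qedhere\]
\end{proof}

For the lower bound, the points of $\F$ suffice. For a circuit $\xi$ at $a\in\F$, let $E^*(a,\xi)$ be the event that $E(a,\xi)$ occurs and no $E(b,\xi')$ with $b\in\F$ and $(b,\xi')\ne(a,\xi)$ occurs. The events $E^*(a,\xi)$ are pairwise disjoint.

\begin{lemma}\label{unique}\ \\
For every circuit $\xi$ of size $y$ at $a\in\F$,
$$\Pr(E^*(a,\xi))\ge(1-2Nt-2N^2t)\,t^{my}.$$
\end{lemma}

\begin{proof}
Since all $n_i\ge1$, equation \eqref{E} and Lemma \ref{contain} give
$$\Pr(E(a,\xi))\ge(1-2t)^y\,t^{my}\ge(1-2Nt)\,t^{my}.$$

For $b\in\F$ and $0\ne\eta\in\F^{1\times m}$, call the condition $\eta D_i(b)=0$ \emph{new} if $b\ne a$ or $\eta\notin\F\xi_i$. In this case, some element of $M(a,\xi_i)$ lies outside $M(b,\eta)$. Indeed, if $b\ne a$, take $(z-a)v$ for some $v\in\F^m$ with $\eta v\ne0$. If $b=a$, take $v\in\F^m$ with $\xi_iv=0\ne\eta v$. Thus $M(a,\xi_i)\cap M(b,\eta)$ has larger codimension than $M(a,\xi_i)$. By Lemma \ref{contain} and independence, the probability that $E(a,\xi)$ holds together with given new conditions on $r$ different matrices is at most $t^{m(y+r)}$.

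Now suppose that both $E(a,\xi)$ and $E(b,\xi')$ occur, where $b\in\F$ and $(b,\xi')\ne(a,\xi)$.
\begin{itemize}
\item If $b=a$, some matrix satisfies a new condition at $a$. Otherwise $\xi'_i=c_i\xi_i$ for all $i$, and $\sum_ic_i\xi_i=0$ would make $\xi'$ proportional to the circuit $\xi$.
\item If $b\ne a$, two different matrices satisfy new conditions at $b$, because $\xi'$ has at least two nonzero rows.
\end{itemize}
Up to scalars, there are $(t^{-m}-1)/(t^{-1}-1)\le2t^{1-m}$ nonzero rows $\eta$. Summing over the matrices, the rows and the point $b$, we find that $E(a,\xi)\setminus E^*(a,\xi)$ has probability at most
\[N\cdot2t^{1-m}\cdot t^{m(y+1)}+t^{-1}\binom N2(2t^{1-m})^2\cdot t^{m(y+2)}=2N^2t\cdot t^{my}.\qedhere\]
\end{proof}

Together, the two lemmas give \cite[Theorem 4.8]{L1} with an explicit error term.

\begin{theorem}\label{main}\ \\
For $m\ge1$, $N\ge2$ and $n_1,\dots,n_N\ge1$, the probability of mutual left coprimeness is
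$$P_m(N)=1-\sum_{y=2}^{m+1}\binom Ny\,t^m+O(t^{m+1}).$$
More precisely, $|P_m(N)-1+Ct^m|\le4N^2C\,t^{m+1}$ for every finite field.
\end{theorem}

\begin{proof}
As $(1-t)^{-2}\le1+6t$ for $0\le t\le1/2$, Lemma \ref{upper} gives $1-P_m(N)\le Ct^m(1+4N^2t)$. The matching lower bound is trivial unless $4N^2t<1$, which we now assume. By Lemma \ref{count} and \eqref{prod}, for $2\le y\le m+1$ there are at least $(1-2t)\binom Ny t^{-m(y-1)}$ pairs $(a,\xi)$ with $a\in\F$ and $\xi$ a circuit of size $y$ at $a$. The events $E^*(a,\xi)$ are disjoint, and each of them excludes mutual left coprimeness by Lemma \ref{crit}. So Lemma \ref{unique} yields
\[1-P_m(N)\ge Ct^m(1-2t)(1-2Nt-2N^2t)\ge Ct^m(1-4N^2t).\qedhere\]
\end{proof}

\section{Application to Parallel Connected Linear Systems}

Choose pairs $(A_i,B_i)\in\F^{n_i\times n_i}\times\F^{n_i\times m}$ independently and uniformly, and drive them by a common input:
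\begin{equation}\label{sys}
x_i(\tau+1)=A_ix_i(\tau)+B_iu(\tau),\qquad i=1,\dots,N.
\end{equation}
By \cite[Theorem 1]{HJL1}, the pair $(A_i,B_i)$ is reachable with probability $\prod_{j=m}^{n_i+m-1}(1-t^j)$. We recover \cite[Theorem 5.6]{L1} by the reduction used there, expressed in terms of modules.

\begin{theorem}\ \\
The system \eqref{sys} is reachable with probability
$$1-\sum_{y=1}^{m+1}\binom Ny\,t^m+O(t^{m+1}),$$
where the implied constant does not depend on $n_1,\dots,n_N$.
\end{theorem}

\begin{proof}
The pair $(A_i,B_i)$ is reachable exactly if the map $\pi_i:R^m\to\F^{n_i}$, $\sum_kv_kz^k\mapsto\sum_kA_i^kB_iv_k$, is onto. Then $L_i:=\ker\pi_i$ is a submodule of codimension $n_i$. Every such submodule comes from the same number of reachable pairs, one for each $\F$-linear isomorphism $R^m/L_i\to\F^{n_i}$. Given that all pairs are reachable, the $L_i$ are therefore independent and uniform. The system \eqref{sys} is reachable exactly if $(\pi_1,\dots,\pi_N)$ is onto, that is, if all pairs are reachable and \eqref{diag} is onto. This has probability
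$$P_m(N)\prod_{i=1}^N\prod_{j=m}^{n_i+m-1}(1-t^j)=P_m(N)\bigl(1-Nt^m+O(t^{m+1})\bigr),$$
and Theorem \ref{main} completes the proof.
\end{proof}

\section{Conclusion}

Lieb's formula follows from a count of circuits and one estimate for the probability that a random submodule lies in a given one. The proof also explains the coefficient: every set of $y$ matrices with $2\le y\le m+1$ contributes $t^m$ to leading order, and larger sets do not appear because a minimal dependence in dimension $m$ involves at most $m+1$ vectors. The degrees enter only through the condition $n_i\ge1$, so they may grow arbitrarily with the field.

\begin{thebibliography}{9}

\bibitem{FH} Fuhrmann PA, Helmke U (2015) The Mathematics of Networks of Linear Systems. Springer, New York

\bibitem{GGR} Garc\'ia-Armas M, Ghorpade SR, Ram S (2011) Relatively prime polynomials and nonsingular Hankel matrices over finite fields. J Comb Theory A 118(3):819--828

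\bibitem{HJL1} Helmke U, Jordan J, Lieb J (2014) Reachability of random linear systems over finite fields. In: Pinto R, Malonek PR, Vettori P (eds) Coding Theory and Applications, 4th International Castle Meeting. Springer, pp 217--225

\bibitem{HJL2} Helmke U, Jordan J, Lieb J (2016) Probability estimates for reachability of linear systems defined over finite fields. Adv Math Commun 10(1):63--78

\bibitem{L1} Lieb J (2017) The probability of primeness for specially structured polynomial matrices over finite fields with applications to linear systems and convolutional codes. Math Control Signals Syst 29, doi:10.1007/s00498-017-0191-z. Statements are numbered as in arXiv:1609.02310

\bibitem{L2} Lieb J (2017) Uniform probability and natural density of mutually left coprime polynomial matrices over finite fields. arXiv:1702.08312

\bibitem{L3} Lieb J (2017) Counting Polynomial Matrices over Finite Fields. Dissertation, W\"urzburg University Press

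\bibitem{Z} Zou YM (2006) Gaussian binomials and the number of sublattices. arXiv:math/0610684

\end{thebibliography}
\end{document}
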